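\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Smooth embeddings of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

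\begin{abstract}
We show that every closed smooth $(n-1)$-connected $2n$-manifold embeds smoothly in $\RR^{3n+1}$ if and only if $n$ is not divisible by $4$. This is the case left out of Haefliger's embedding theorem, and it answers a question of Skopenkov. For odd $n$, the proof uses a $C_2$-equivariant diagonal map to identify an obstruction with the Kervaire invariant. For $n\equiv 2 \bmod 4$, it uses a theorem on the lengths of vectors in even unimodular lattices of large rank.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $M$ be a closed smooth $(n-1)$-connected manifold of dimension $2n$.

In \cite{Hae61}, Haefliger proved that a closed $d$-connected $m$-manifold embeds smoothly in $\RR^{2m-d}$ as long as $m\geq 2d+3$. Among manifolds that are not homotopy spheres, this inequality excludes exactly one case, namely $m=2d+2$. That is the case of $M$, and the missing statement is that $M$ embeds in $\RR^{3n+1}$. A piecewise linear embedding in $\RR^{3n+1}$ always exists \cite[Theorem 2.6]{Sko08}, and Skopenkov asks in \cite[\S 2, before Theorem 2.7]{Sko08} whether a smooth one does.

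For $n=1$ the answer is classical. For $n=2$ it is also yes, but this is much deeper: Bo\'echat and Haefliger \cite{BH70} reduced the problem to a property of the intersection form, which holds by Donaldson's diagonalization theorem \cite{Don87}. Bo\'echat \cite{Boe71} extended the reduction to all even $n$, and deduced the case of homotopy spheres of dimension divisible by $4$. Minkus \cite{Min65} and De Sapio \cite{DeS65} embedded many stably parallelizable $M$ in codimension one, after changing the smooth structure by a homotopy sphere.

Here we answer the question for every $n$. We call a manifold \textit{homologically $d$-connected} if its reduced integral homology vanishes in degrees at most $d$.

\begin{mainthm}\label{thmA}
Let $n\geq 1$. If $n$ is not divisible by $4$, then every closed smooth homologically $(n-1)$-connected $2n$-manifold embeds smoothly in $\RR^{3n+1}$. If $n$ is divisible by $4$, then some closed smooth $(n-1)$-connected $2n$-manifold does not.
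\end{mainthm}

The substance of Theorem \ref{thmA} is its first assertion. The second is a short deduction from Bo\'echat's criterion, which also says which manifolds embed. Write $s_j$ for the coefficient of $p_j$ in the Hirzebruch polynomial $L_j$, so that $s_1=\frac13$, $s_2=\frac{7}{45}$ and $s_3=\frac{62}{945}$.

\begin{mainthm}\label{thmB}
Let $n=4i$, and orient $M$. Then $M$ embeds smoothly in $\RR^{3n+1}$ if and only if there is a characteristic element $u\in H^n(M;\ZZ)$ of the intersection form with
\[3s_{2i}\,u^2=\sign(M)-\tfrac12(s_i^2+s_{2i})\,p_i(M)^2.\]
Such an element exists whenever the form is indefinite. For every $i$ there is an $M$ with definite form for which none exists.
\end{mainthm}

To embed $M$, we embed the complement of a disc in $S^{3n}$ and try to make its boundary unknotted. By a theorem of Haefliger \cite{Hae66}, the group of knots $S^{2n-1}\to S^{3n}$ is $\ZZ/2$ for $n$ odd and $\ZZ$ for $n$ even, and the two parities lead to quite different problems.

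When $n$ is odd and $H_n(M)\neq0$, we show that both knots occur as boundaries. This rests on the case of homotopy spheres, where there is no choice to make and the obstruction has to be computed. We compute it by comparing the diagonal of a sphere with the $C_2$-equivariant smash square of a stable trivialization, a construction that goes back to Segal \cite{Seg74} and Crabb \cite{Cra80}. The obstruction turns out to be the Kervaire invariant.

When $n\equiv 2\bmod 4$ and $n\geq6$, the difficulty lies with definite intersection forms, as it does for $n=2$. There is no diagonalization theorem to appeal to. The form is an even unimodular lattice whose rank can be arbitrarily large, and we need it to contain a vector whose square length is a prescribed multiple of the rank. For $n=6$ the multiple is $\frac{315}{248}\approx1.27$. The following result supplies the vector.

\begin{mainthm}\label{thmC}
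Let $L$ be a positive definite even unimodular lattice of rank $d\geq104$. Then every even integer $t\geq\frac54 d$ is of the form $v\cdot v$ with $v\in L$.
\end{mainthm}

The proof applies the circle method to the theta series of $L$. The short vectors of $L$ are too numerous to be treated as an error term, so we show instead that each of them contributes positively.

Haefliger's theorem embeds $M$ in $\RR^{3n+2}$. If $n$ is even and the top normal Pontryagin number of $M$ is nonzero, then $M$ does not embed in $\RR^{3n}$, so the theorems above determine its smooth embedding dimension (Remark \ref{rem:exact}). We know of no such lower bound for odd $n$.

\begin{question}
For $n$ odd, what is the least $m$ such that every closed smooth $(n-1)$-connected $2n$-manifold embeds smoothly in $\RR^m$?
\end{question}

The constant $\frac54$ in Theorem \ref{thmC} was chosen to suit the application.

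\begin{question}
What is the infimum of the constants $c$ such that every even unimodular lattice of large rank $d$ represents all even integers $t\geq cd$?
\end{question}

\subsection*{Outline of the paper}

In Section \ref{sec:seifert}, we attach to $M$ a set of knots, which contains the trivial knot exactly when $M$ embeds in $\RR^{3n+1}$.

In Section \ref{sec:diagonal}, we use the equivariant diagonal to embed homotopy spheres when $n$ is odd.

In Section \ref{sec:odd}, we pass from homotopy spheres to all $M$ when $n$ is odd.

In Section \ref{sec:even}, we derive Bo\'echat's criterion for even $n$ and prove Theorem \ref{thmB}.

In Section \ref{sec:lattices}, we prove Theorem \ref{thmC}. This section can be read on its own.

In Section \ref{sec:proof}, we assemble the proof of Theorem \ref{thmA}.

\subsection*{Notation}
\begin{enumerate}
\item Manifolds and embeddings are smooth, and corners are rounded without comment.
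\item Until Section \ref{sec:proof} we assume $n\geq3$. A \textit{highly connected manifold} is a closed oriented $(n-1)$-connected $2n$-manifold.
\item We write $M_0$ for the complement in $M$ of the interior of an orientation preserving embedding $D^{2n}\to M$. This embedding identifies $\partial M_0$ with $S^{2n-1}$. We identify $H^n(M_0;\ZZ)$ with $H^n(M;\ZZ)$, and $H^{2n}(M;\ZZ)$ with $\ZZ$.
\item We write $O_j$ for the orthogonal group and $F_j$ for the monoid of based self-equivalences of $S^j$. Their colimits are $O$ and $F$. Thus $\pi_iF$ is the stable stem $\pi_i^s$ for $i>0$.
\item We write $QX=\Omega^\infty\Sigma^\infty X$ and $P_j=\RP^\infty/\RP^{j-1}$, with $P_0=\RP^\infty_+$. The generator of $H^i(P_j;\FF_2)$ for $i\geq j$ is called $x^i$.
\end{enumerate}

\section{Seifert embeddings}\label{sec:seifert}

This section translates the embedding problem into a problem about knots. The techniques are the standard ones of \cite{Hae62,Lev65}.

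\subsection*{Knots}
For $q\geq3$, let $C^q_m$ be the group of concordance classes of embeddings $S^m\to S^{m+q}$ under connected sum. A knot is zero exactly when it extends to a neat embedding $D^{m+1}\to D^{m+q+1}$. Its inverse is obtained by reflecting both the source and the target. We use the following results.

\begin{theorem}[Haefliger \cite{Hae66}, Levine \cite{Lev65}]\label{thm:knots}
Let $q\geq3$.
\begin{enumerate}
\item There is an isomorphism $C^q_m\cong\pi_{m+1}(F/O,F_{q-1}/O_{q-1})$, and this group is zero for $m<2q-3$.
\item The group $C:=C^{n+1}_{2n-1}$ is $\ZZ$ for $n$ even and $\ZZ/2$ for $n$ odd.
\item A homotopy $2n$-sphere embeds in $S^{2n+q}$ if its normal invariant in $\pi_{2n}(F/O)$ lifts to $\pi_{2n}(F_{q-1}/O_{q-1})$.
\end{enumerate}
\end{theorem}

The references use the monoid $G_q$ of unbased self-equivalences of $S^{q-1}$, and we have rewritten them using $F_{q-1}/O_{q-1}\simeq G_q/O_q$. Part (3) is Levine's exact sequence together with $bP_{2n+1}=0$ \cite{KM63}. Taking $q=n+2$ in part (1), we see that
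\begin{equation}\label{eq:range}
F_{n+1}/O_{n+1}\to F/O \text{ is injective on }\pi_{2n-1}\text{ and surjective on }\pi_{2n}.
\end{equation}

\subsection*{The knots bounded by a manifold}
Let $M$ be highly connected. Then $M_0$ is obtained from a disc by attaching $n$-handles \cite{Wal62}. In particular it has an $n$-dimensional spine homotopy equivalent to a wedge of $n$-spheres, and it can be isotoped within itself into any neighborhood of this spine.

\begin{definition}
A \textit{Seifert embedding} of $M$ is an embedding $f:M_0\to S^{3n}$. We write $\partial f\in C$ for the class of its restriction to $\partial M_0=S^{2n-1}$, and $\cK(M)\subset C$ for the set of all the classes $\partial f$.
\end{definition}

\begin{lemma}\label{lem:existence}
The set $\cK(M)$ is nonempty. If $n$ is even, the normal Euler classes of the Seifert embeddings of $M$ are exactly the characteristic elements of $H^n(M;\ZZ)$.
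\end{lemma}
\begin{proof}
As the spine is $n$-dimensional, the stable normal bundle of $M_0$ is represented by a bundle $\xi$ of rank $n$. For any such $\xi$, Hirsch's theorem gives an immersion $M_0\to S^{3n}$ with normal bundle $\xi$. A generic one is injective on the spine, hence on a neighborhood of it, and this gives a Seifert embedding with normal bundle $\xi$.

The Euler class of $\xi$ reduces mod $2$ to $w_n(\xi)$, which is the Wu class $v_n(M)$ because there is no cohomology in lower positive degrees. So it is characteristic. For $n$ even, adding multiples of $TS^n$ to $\xi$ in the groups $\pi_nBSO_n$ of the wedge summands changes the Euler class by an arbitrary element of $2H^n(M;\ZZ)$.
\end{proof}

Allowing $M_0$ to lie in the disc bounded by $S^{3n}$ produces no further knots.

\begin{lemma}\label{lem:compression}
If $g:M_0\to D^{3n+1}$ is a neat embedding, then the knot $g|_{\partial M_0}$ lies in $\cK(M)$.
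\end{lemma}
\begin{proof}
Let $T$ be a closed tubular neighborhood of $g(M_0)$, let $E\subset T$ be its sphere bundle, and let $X$ be the closure of $D^{3n+1}\setminus T$. The space $X$ is simply connected, and $\tilde H_i(X)\cong H_{i+1}(T,E)\cong H_{i-n}(M_0)$. So $\pi_nX$ is generated by a fiber of $E$. The $S^n$-bundle $E\to M_0$ has a section $s$. By changing $s$ on each $n$-handle by a multiple of the fiber, we arrange that $s:M_0\to X$ is nullhomotopic.

Write $M_0=N\cup (S^{2n-1}\times[0,1])$, where $S^{2n-1}\times 0=\partial M_0$ and $S^{2n-1}\times1=\partial N$. Let $U$ be a regular neighborhood of $s(N)$ in the interior of $E$, and choose disjoint $n$-spheres in the interior of $U$ that represent a basis of $H_n(U)$. They are nullhomotopic in $X$, so they bound disjoint neatly embedded discs in $X$, since $2(n+1)<3n+1$. Let $B\subset X$ be the union of a collar on $U$ with tubular neighborhoods of these discs. Then $B$ is contractible and has handles of index at most $n+1$. Its boundary is therefore simply connected, and $B$ is a disc by the h-cobordism theorem.

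By the disc theorem, the closure of $D^{3n+1}\setminus B$ is a cylinder $S^{3n}\times[0,1]$. The map $s:N\to\partial B\cong S^{3n}$ is a Seifert embedding of $M$. The map $S^{2n-1}\times[0,1]\to T$ given by $(z,r)\mapsto r\cdot s(z,r)$ is a concordance in this cylinder from $g|_{\partial M_0}$ to $s|_{\partial N}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $M$ and $M'$ be highly connected.
\begin{enumerate}
\item $M$ embeds in $\RR^{3n+1}$ if and only if $0\in\cK(M)$.
\item $\cK(M\#M')=\cK(M)+\cK(M')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $\partial f=0$, regard $S^{3n}$ as the equator of $S^{3n+1}$ and cap off $f(M_0)$ with a disc in the upper hemisphere. Conversely, suppose $M\subset S^{3n+1}$. Removing a small ball centered on $M$ leaves a neat embedding of $M_0$ with trivial boundary, and Lemma \ref{lem:compression} applies.

(2) The manifold $(M\#M')_0$ consists of $M_0$ and $M_0'$ joined by a $1$-handle. If a Seifert embedding of $M\#M'$ sends $M_0$ and $M_0'$ into disjoint balls, its boundary is the sum of the boundaries of the two restrictions. Any two Seifert embeddings can be joined in this way, which gives one inclusion. For the other, take any Seifert embedding of $M\#M'$. As $2n+1<3n$, general position lets us move the spines of $M_0$ and $M_0'$ into disjoint balls. We then shrink $M_0$ and $M_0'$ towards their spines.
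\end{proof}

\subsection*{Parallelizable Seifert manifolds}
Our next aim is to show that every knot lies in some $\cK(N)$.

\begin{lemma}\label{lem:surgery}
Let $V$ be a compact $2n$-manifold neatly embedded in $D^{3n+1}$ or $S^{3n+1}$, with a bundle map from its normal bundle to a vector bundle over a point or over $S^{2n}$. Then $V$ can be made $(n-1)$-connected by ambient surgeries on its interior that are compatible with the bundle map.
\end{lemma}
\begin{proof}
It is enough to do surgery on a given sphere $S^i$ in the interior of $V$ with $i<n$. We may assume that the map to the base is constant near $S^i$, so that $V$ has a normal framing $v_0,\dots,v_n$ there. Span $S^i$ by an embedded $(i+1)$-disc that leaves $V$ in the direction $v_0$. Since $(i+1)+2n<3n+1$, we can make its interior miss $V$. The normal bundle of the disc has rank $3n-i$. The Stiefel manifold of $n$-frames in $\RR^{3n-i}$ is $(2n-i-1)$-connected, so $v_1,\dots,v_n$ extend to independent normal fields on the disc. The disc bundle orthogonal to them is the required handle.
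\end{proof}

\begin{proposition}\label{prop:framed}
Every element of $C$ lies in $\cK(N)$ for some highly connected $N$ such that $N_0$ is stably parallelizable.
\end{proposition}
\begin{proof}
Let $K:S^{2n-1}\to S^{3n}$ be a knot, with normal bundle $\nu$ and collapse map $c:S^{3n}\to T\nu$ to the Thom space. The bottom cell and $c$ give an equivalence $S^{n+1}\vee S^{3n}\simeq T\nu$. So there is a retraction $r:T\nu\to S^{n+1}$ with $rc$ nullhomotopic, and it is unique up to homotopy. The pair $(\nu,r)$ defines an element of $\pi_{2n-1}(F_{n+1}/O_{n+1})$. Its image in $\pi_{2n-1}(F/O)$ is zero, because $K$ becomes unknotted in a sphere of large dimension. By \eqref{eq:range} the element itself is zero. This means that $r$ is homotopic to the projection defined by a framing of $\nu$.

With this framing, the Pontryagin--Thom class of $K$ in $\pi_{3n}S^{n+1}$ is $rc=0$. So $K$ bounds a normally framed manifold $V\subset D^{3n+1}$, which we may take to be $(n-1)$-connected by Lemma \ref{lem:surgery}. Put $N=V\cup_K D^{2n}$ and apply Lemma \ref{lem:compression}.
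\end{proof}

\section{The equivariant diagonal}\label{sec:diagonal}

In this section $n$ is odd. By Theorem \ref{thm:knots}, the obstruction to embedding a homotopy $2n$-sphere in $\RR^{3n+1}$ lies in the group
\[\Gamma:=\pi_{2n}(F/O,F_n/O_n)\cong\ZZ/2.\]
We will prove the following.

\begin{proposition}\label{prop:kervaire}
The composite $\pi_{2n}^s=\pi_{2n}F\to\pi_{2n}(F/O)\to\Gamma$ is the Kervaire invariant. In particular, every homotopy $2n$-sphere embeds in $\RR^{3n+1}$.
\end{proposition}

\subsection*{Construction of the maps}
The maps $h_j$ below are essentially those of \cite{Cra80}. We recall them, since we need some of their properties just outside the metastable range. Let $\sigma$ be the sign representation of $C_2$, and let $a:S^0\to S^\sigma$ be the inclusion. Let $N_e^{C_2}$ be the norm from spectra to genuine $C_2$-spectra \cite{HHR16}. It sends $\Sigma^\infty X$ to $\Sigma^\infty(X\wedge X)$ with the swap action, and its composite with geometric fixed points is the identity.

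We regard $F/F_j$ as the space of pairs $(X,\phi)$, where $X$ is a based space equivalent to $S^j$ and $\phi:\Sigma^\infty X\to\Sph^j$ is an equivalence of spectra. Such a pair gives a $C_2$-equivariant stable map
\[\epsilon(X,\phi):\ \Sph^j\xrightarrow{\phi^{-1}}\Sigma^\infty X\xrightarrow{\ \Delta\ }\Sigma^\infty(X\wedge X)\xrightarrow{N_e^{C_2}\phi}\Sph^{j+j\sigma},\]
which is canonically the identity on geometric fixed points. The fiber of the geometric fixed point map $(\Sph^{j\sigma})^{C_2}\to\Sph$ is $(\Sph^{j\sigma})_{hC_2}=\Sigma^\infty P_j$.

\begin{definition}
For $j\geq0$, let $h_j:F/F_j\to QP_j$ be the map that sends $(X,\phi)$ to $\epsilon(X,\phi)-a^j$.
\end{definition}

The diagonal of $S^1$ is the suspension of $a$, so $\epsilon(\Sigma X,\Sigma\phi)=a\cdot\epsilon(X,\phi)$. On homotopy orbits, $a$ induces the collapse $P_j\to P_{j+1}$. We obtain maps of fiber sequences
\begin{equation}\label{eq:fibers}
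\begin{tikzcd}
S^j=O_{j+1}/O_j\ar[r]\ar[d] & F_{j+1}/F_j\ar[r]\ar[d] & QS^j\ar[d]\\
O/O_j\ar[r]\ar[d] & F/F_j\ar[r,"h_j"]\ar[d] & QP_j\ar[d]\\
O/O_{j+1}\ar[r] & F/F_{j+1}\ar[r,"h_{j+1}"] & QP_{j+1}.
\end{tikzcd}
\end{equation}

Reflections define inclusions $P_j\subset O/O_j$ that are compatible with the collapse maps. The bottom cell of $P_j$ is $O_{j+1}/O_j$, and the cells of $O/O_j$ outside $P_j$ have dimension at least $2j+1$ \cite{Jam76}.

\begin{lemma}\label{lem:degreeone}
For $j\geq1$, the top row of \eqref{eq:fibers} has degree $\pm1$. The restriction of $h_n$ to $P_n$ is adjoint to a self-equivalence $\gamma$ of $\Sigma^\infty P_n$.
\end{lemma}
\begin{proof}
A unit vector $v\in\RR^{j+1}$ gives the pair $(S^{v^\perp},\phi)$, where $\phi$ comes from the isomorphism $v^\perp\oplus\RR v=\RR^{j+1}$. After smashing with $S^\sigma$, the map $\epsilon(S^{v^\perp},\phi)$ becomes the map $S^\sigma\to S^{(j+1)\sigma}$ induced by the line through $v$. This is an extension of $a^{j+1}:S^0\to S^{(j+1)\sigma}$ over the free $1$-cell of $S^\sigma$. The fiber $QS^j$ is the space of all stable such extensions, that is, of paths from $0$ to $\infty$ in $QS^{j+1}$. So the top row sends $v$ to the ray through $v$, which is the suspension map $S^j\to\Omega S^{j+1}\to QS^j$.

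For $j\geq n$, the collapse $P_n\to P_j$ is an isomorphism on $H_j(-;\FF_2)$. The first statement and \eqref{eq:fibers} now show that $\gamma$ is an isomorphism on mod $2$ homology. As $n$ is odd, the reduced integral homology groups of $P_n$ are finite $2$-groups, so $\gamma$ is an equivalence.
\end{proof}

Let $\lambda:\Sigma^\infty\RP^\infty\to\Sph$ be the Kahn--Priddy map. Under the stable splitting $P_0\simeq S^0\vee\RP^\infty$, the transfer $\Sigma^\infty P_0\to\Sph$ has components $2$ and $\lambda$.

\begin{lemma}\label{lem:transfer}
For every $\alpha\in\pi_{2n}^s=\pi_{2n}F$ there is a class $\theta\in\pi^s_{2n}(\RP^\infty)$ whose image in $\pi_{2n}^s(P_n)$ is $h_n(\alpha)$, and such that $\lambda\theta\equiv\alpha$ modulo $2\pi_{2n}^s$.
\end{lemma}
\begin{proof}
We have $F/F_0=F$, and the underlying map of $\epsilon(S^0,\phi)$ is $(\phi\wedge\phi)\phi^{-1}$. The composite $\Sph_{hC_2}\to\Sph^{C_2}\to\Sph$ with the forgetful map is the transfer. So the transfer of $h_0(\alpha)$ is $2\alpha-\alpha=\alpha$. Take $\theta$ to be the $\RP^\infty$-component of $h_0(\alpha)$.
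\end{proof}

\subsection*{Identification of the obstruction}
The next lemma is known; compare \cite{Ecc81}.

\begin{lemma}\label{lem:eccles}
Let $\theta\in\pi_{2n}^s(\RP^\infty)$. Then $\lambda\theta$ has Kervaire invariant one if and only if $Sq^{n+1}x^n\neq0$ in the mod $2$ cohomology of the cone of $\theta$.
\end{lemma}
\begin{proof}
Since $x^{2n}=Sq^nx^n$, the map $\theta$ is zero in mod $2$ cohomology. Its cone therefore defines a class $[\theta]\in\Ext_{\mathcal A}^{1,2n+1}(\tilde H^*\RP^\infty,\FF_2)$, where $\mathcal A$ is the Steenrod algebra. In this proof only, $h_i$ denotes the usual class in $\Ext^1_{\mathcal A}(\FF_2,\FF_2)$, and $\hat h_j\in\Ext^0_{\mathcal A}(\tilde H^*\RP^\infty,\FF_2)$ is dual to $x^{2^j-1}$. The group containing $[\theta]$ is spanned by the products $h_i\hat h_j$ with $2^i+2^j=2n+2$. The map $\lambda$ raises Adams filtration by one and sends $h_i\hat h_j$ to $h_ih_j$ \cite{Lin81,Lin08}.

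The extension $h_i\hat h_j$ is the pullback along $\hat h_j$ of the two-dimensional module on which $Sq^{2^i}$ acts nontrivially. So $Sq^{n+1}x^n$ is nonzero in it exactly when $n+1=2^i=2^j$. Moreover $Sq^{n+1}x^n$ depends linearly on the extension class. It follows that $Sq^{n+1}x^n\neq0$ in the cone exactly when $n+1=2^j$ and $[\theta]=h_j\hat h_j$. This happens exactly when $\lambda\theta$ is detected by some $h_j^2$, which by Browder's theorem \cite{Bro69} means that $\lambda\theta$ has Kervaire invariant one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kervaire}]
Computing the total fiber of the square formed by $O_n,O,F_n,F$ in its two directions gives $\Gamma\cong\pi_{2n}(F/F_n,O/O_n)$, compatibly with the maps from $\pi_{2n}F$. The pair $(O/O_n,P_n)$ is $2n$-connected, so $\Gamma\cong\pi_{2n}(F/F_n,P_n)$. By Lemma \ref{lem:degreeone}, the map $\gamma^{-1}h_n$ restricts to the standard inclusion $P_n\to QP_n$, and so it induces a homomorphism
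\[\Psi:\Gamma\to\pi_{2n}(QP_n,P_n).\]

For an $(n-1)$-connected space $Y$, the group $\pi_{2n}(QY,Y)$ is naturally the bottom homology group of $(Y\wedge Y)_{hC_2}$. As $n$ is odd, the maps $S^n\to P_n\to K(\ZZ/2,n)$ induce isomorphisms
\[\pi_{2n}(QS^n,S^n)\cong\pi_{2n}(QP_n,P_n)\cong\pi_{2n}^s(K(\ZZ/2,n))\cong\ZZ/2.\]
The nonzero element of $\pi_{2n}^s(K(\ZZ/2,n))$ is detected by the action of $Sq^{n+1}$ on the fundamental class in its cone \cite{Bro72}. So for $\alpha\in\pi_{2n}^s$, we have $\Psi(\alpha)\neq0$ exactly when $Sq^{n+1}x^n\neq0$ in the cone of $\gamma^{-1}h_n(\alpha)$, or equivalently in the cone of $h_n(\alpha)$. In degrees at least $n$, this cone has the same cohomology as the cone of the class $\theta$ of Lemma \ref{lem:transfer}. By Lemma \ref{lem:eccles}, $\Psi(\alpha)$ is the Kervaire invariant of $\alpha$.

It remains to see that $\Psi$ is an isomorphism. Both groups have order $2$, so it is enough to show that $\Psi\neq0$. For $n=3,7$ this holds because $\pi_{2n}^s$ contains an element of Kervaire invariant one. For other $n$, the Whitehead square $[\iota,\iota]\in\pi_{2n-1}S^n$ is nonzero. Consider the maps
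\[\pi_{2n-1}S^n\to\pi_{2n-1}(F_{n+1}/F_n)\to\pi_{2n-1}QS^n=\pi_{n-1}^s\]
from the top row of \eqref{eq:fibers}. By Lemma \ref{lem:degreeone} the composite is stabilization up to sign, so it is surjective and kills $[\iota,\iota]$. James's fibration $S^n\to\Omega S^{n+1}\to\Omega S^{2n+1}$ shows that the middle group is isomorphic to $\pi_{3n}S^{2n+1}=\pi_{n-1}^s$, which is finite. Hence the second map is bijective, and $[\iota,\iota]$ is the boundary of some $z\in\pi_{2n}(F_{n+1}/F_n,S^n)$. The image of $z$ in $\pi_{2n}(QS^n,S^n)$ has nonzero boundary, so it is the generator. By \eqref{eq:fibers}, $\Psi$ is nonzero on the image of $z$ in $\Gamma$.

Finally, a homotopy sphere is stably parallelizable \cite{KM63}, and up to sign its normal invariant is the image of its framed bordism class. This class has Kervaire invariant zero, so the normal invariant lifts to $\pi_{2n}(F_n/O_n)$. Now apply Theorem \ref{thm:knots}(3).
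\end{proof}

\section{Odd middle dimension}\label{sec:odd}

We keep $n$ odd, so that $C=\ZZ/2$. The plan is to show that a manifold with middle homology bounds both knots, starting with $S^n\times S^n$.

\begin{lemma}\label{lem:product}
We have $\cK(S^n\times S^n)=C$.
\end{lemma}
\begin{proof}
Since $S^n\times S^n$ embeds in $\RR^{3n+1}$, the set $\cK(S^n\times S^n)$ contains $0$. Suppose that it contains nothing else.

By Proposition \ref{prop:framed}, the generator of $C$ lies in $\cK(N)$ for some $N$ with $N_0$ stably parallelizable. A framing of $N_0$ makes the collapse $N\to S^{2n}$ a degree one normal map. By \eqref{eq:range}, its normal invariant lifts to $\pi_{2n}(F_{n+1}/O_{n+1})$. A lift consists of a bundle $\xi$ of rank $n+1$ over $S^{2n}$ and a trivialization of its fiberwise one-point compactification, and so it gives a map $S^{3n+1}\to T\xi$. Making this map transverse to the zero section, we get a closed manifold $N'\subset S^{3n+1}$ and a normal map $N'\to S^{2n}$ that is normally bordant to $N\to S^{2n}$. By Lemma \ref{lem:surgery} we may take $N'$ to be highly connected. Then $0\in\cK(N')$, so $\cK(N\#N')$ contains the generator of $C$.

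The normal map $N\#N'\to S^{2n}$ has Kervaire surgery obstruction zero, since the two summands have the same obstruction. So $H_n(N\#N')$ has a symplectic basis represented by embedded spheres with trivial normal bundles. By the Whitney trick, $N\#N'$ is the connected sum of a homotopy sphere $\Sigma$ with copies of $S^n\times S^n$. The manifold $\Sigma_0$ is a disc, and all embeddings of it in $S^{3n}$ are isotopic. So $\cK(\Sigma)$ has a single element, which is $0$ by Proposition \ref{prop:kervaire}. Proposition \ref{prop:criterion}(2) now gives $\cK(N\#N')=\{0\}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:odd}
If $n\geq3$ is odd, then every highly connected $2n$-manifold $M$ embeds in $\RR^{3n+1}$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:kervaire} we may assume that $H_n(M)\neq0$. Choose embedded $n$-spheres $A,B\subset M$ with intersection number $1$. In $M\#M\#M$, let $A'$ be the connected sum of the first and second copies of $A$, and let $B'$ be the connected sum of the first and third copies of $B$. Then $A'\cdot B'=1$. Both spheres have trivial normal bundle, because $\pi_{n-1}SO_n$ is killed by $2$ when $n$ is odd \cite{Wal62}. After the Whitney trick they meet in one point, and so $M\#M\#M\cong M'\#(S^n\times S^n)$ for some highly connected $M'$.

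By Proposition \ref{prop:criterion}(2) and Lemmas \ref{lem:existence} and \ref{lem:product},
\[\cK(M)+\cK(M)+\cK(M)=\cK(M')+C=C.\]
So $\cK(M)$ has more than one element, and therefore contains $0$.
\end{proof}

\section{Even middle dimension}\label{sec:even}

In this section $n=2j$, so that $C\cong\ZZ$. Write $\bar p(M)\in\ZZ$ for the $j$th Pontryagin class of the stable normal bundle of $M$. For a Seifert embedding $f$ of $M$ with normal Euler class $e(f)$, put
\[\omega(f)=\bar p(M)+3e(f)^2\in\ZZ.\]
That this number detects $\partial f$ is due to Bo\'echat \cite{Boe71}; see also \cite{Tak04}. We give the short proof, which also fixes the signs.

\subsection*{The criterion}

\begin{lemma}\label{lem:relation}
If $\partial f=0$, then $\omega(f)=0$.
\end{lemma}
\begin{proof}
As in Proposition \ref{prop:criterion}, we embed $M$ in the closed upper hemisphere of $S^{3n+1}$, by a map that agrees with $f$ on a deformation retract $N$ of $M_0$. Let $\pi:E\to M$ be the normal sphere bundle, with pushforward $\pi_*:H^*(E)\to H^{*-n}(M)$. Let $e\in H^n(E)$ be the Euler class of the tangent bundle along the fibers. Then $\pi_*e=2$ and $e^2=\pi^*\bar p(M)$.

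By Alexander duality, there is a class $y\in H^n(S^{3n+1}\setminus M)$ whose restriction to $E$ satisfies $\pi_*y=1$. The Gysin sequence gives $2y=e+\pi^*u$ on $E$, for some $u\in H^n(M)$. Let $s:N\to E$ be the downward normal field. Its image lies in the open lower hemisphere, so $s^*y=0$. Also $s^*e=\pm e(f)$, and hence $u=\mp e(f)$. As $E$ bounds the exterior of $M$, over which $y$ extends, we get
\[0=\pi_*(2y)^3=\pi_*(e+\pi^*u)^3=2\bar p(M)+6u^2=2\omega(f).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:boechat}
A highly connected manifold $M$ embeds in $\RR^{3n+1}$ if and only if $\bar p(M)+3u^2=0$ for some characteristic $u\in H^n(M;\ZZ)$. Moreover, $\bar p(M)+3u^2$ is divisible by $24$ for every characteristic $u$.
\end{proposition}
\begin{proof}
Let $\Lambda\subset C\times\ZZ\cong\ZZ^2$ be the set of pairs $(\partial f,\omega(f))$, where $f$ runs over the Seifert embeddings of all highly connected $2n$-manifolds. Both coordinates are additive under connected sum. Both change sign if we reverse the orientation of $M$ and reflect $S^{3n}$. So $\Lambda$ is a subgroup. It meets $0\times\ZZ$ trivially by Lemma \ref{lem:relation}, so it has rank at most one. By Lemma \ref{lem:existence}, $S^n\times S^n$ has a Seifert embedding with Euler class $(2,2)$, for which $\omega=24$. Hence $\Lambda$ also meets $C\times0$ trivially. So $\partial f=0$ if and only if $\omega(f)=0$, and the first claim follows from Lemma \ref{lem:existence} and Proposition \ref{prop:criterion}.

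We have seen that $\omega(f)$ depends only on $\partial f$. By Proposition \ref{prop:framed}, it is therefore enough to prove the second claim when $M_0$ is stably parallelizable. In that case the intersection form is even, so $u\in2H^n(M;\ZZ)$ and $24$ divides $3u^2$. The stable normal bundle is pulled back from $S^{2n}$, so $\bar p(M)=-p_j(M)$ is divisible by $(n-1)!$ by Bott's integrality theorem. This settles $n\geq6$. For $n=4$ we use $7p_2(M)=45\sign(M)$ and the fact that $8$ divides the signature of an even unimodular form.
\end{proof}

\begin{lemma}\label{lem:indefinite}
If the intersection form of $M$ is indefinite, then $M$ embeds in $\RR^{3n+1}$.
\end{lemma}
\begin{proof}
By the classification of indefinite unimodular forms, the form has an orthogonal summand that is either hyperbolic or $\langle1\rangle\oplus\langle-1\rangle$. For $b\in\ZZ$, let $u_b$ be the vector $(2b,2)$ in the first case and $(2b+1,2b-1)$ in the second. It is characteristic in the summand, and $u_b^2=8b$. Let $u'$ be characteristic in the orthogonal complement. Then $\bar p(M)+3(u'+u_b)^2$ is divisible by $24$, and it increases by $24$ when $b$ increases by one. So it vanishes for some $b$.
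\end{proof}

\subsection*{Middle dimension divisible by four}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $n=4i$. The only Pontryagin classes of $M$ are $p_i$ and $p_{2i}$. So $\bar p(M)=p_i^2-p_{2i}$, and the signature theorem reads $\sign(M)=s_{2i}p_{2i}+\frac12(s_i^2-s_{2i})p_i^2$. Eliminating $p_{2i}$ gives
\[-s_{2i}\,\bar p(M)=\sign(M)-\tfrac12(s_i^2+s_{2i})p_i^2.\]
The first two claims now follow from Proposition \ref{prop:boechat} and Lemma \ref{lem:indefinite}.

For the last claim, recall that the Euler class and $p_i$ are rationally independent on $\pi_nBSO_n$. So there are oriented $n$-plane bundles over $S^n$ with Euler number $2$ and arbitrarily large $p_i$. Let $W$ be the plumbing of eight copies of such a bundle along the $E_8$ graph. Its intersection form is positive definite of rank $8$, and we choose the bundle so that $\frac12(s_i^2+s_{2i})p_i(W)^2>8$. The boundary of $W$ is a homotopy sphere, and so has finite order \cite{KM63}. Hence a boundary connected sum of copies of $W$ can be capped off with a disc. For the resulting manifold $M$, the right side of the equation in Theorem \ref{thmB} is negative, while the left side is nonnegative for every $u$.
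\end{proof}

\begin{remark}
For $n=4$ the equation is $7u^2=15\sign(M)-2p_1^2$. Among the smooth $8$-manifolds of Eells and Kuiper \cite{EK62}, which have the cohomology of $\mathbb{HP}^2$, the only ones that embed in $\RR^{13}$ are thus those with the Pontryagin numbers of $\mathbb{HP}^2$.
\end{remark}

\section{Vectors of prescribed length}\label{sec:lattices}

This section is devoted to Theorem \ref{thmC}. Let $L$ be a positive definite even unimodular lattice of rank $d=2k$. Write $|v|^2=v\cdot v$, and let $r(t)$ be the number of $v\in L$ with $|v|^2=t$. The theta series $\vartheta(\tau)=\sum_{v\in L}e^{\pi i|v|^2\tau}$ is a modular form of weight $k$ for $SL_2(\ZZ)$, and $k$ is divisible by $4$. For $b>0$ we put $\Theta(b)=\vartheta(ib)$, so that $|\vartheta(\tau)|\leq\Theta(\operatorname{Im}\tau)$.

We begin with a bound on $\Theta$ that depends only on the rank. It is a weak form of a result of Regev and Stephens-Davidowitz \cite{RS23}, and the proof is the polynomial method of \cite{DGS77}.

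\begin{lemma}\label{lem:theta}
For all $b>0$ we have $\Theta(b)\leq(1-e^{-\pi b/2})^{-2k-1}$.
\end{lemma}
\begin{proof}
Let $s\geq1$. For $v\in L$ with $|v|^2=s$, consider the polynomial $\prod_{m=-s}^{s-1}(v\cdot z-m)$ in $z\in L\otimes\RR$. It is nonzero at $v$, and it vanishes at every other lattice vector of the same length. So these polynomials are linearly independent, and $r(s)\leq\binom{d+2s}{2s}$. With $q=e^{-\pi b/2}$, we get $\Theta(b)=\sum_sr(s)q^{2s}\leq\sum_m\binom{d+m}{m}q^m=(1-q)^{-d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $k\geq52$ and $t\geq\frac52k$. Put
\[y=\frac{k}{\pi t}\leq\frac{2}{5\pi},\qquad B=e^ky^{1-k},\]
and for $x\in\RR$ put $\tau=x+iy$ and $w=1+x^2/y^2$. Since $t$ is even,
\[r(t)=\int_{-1/2}^{1/2}\vartheta(\tau)e^{-\pi it\tau}\,dx.\]
The identity $\vartheta(\tau)=(\tau/i)^{-k}\vartheta(-1/\tau)$ writes the integrand as $\sum_{v\in L}g_v(x)$, where
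\[g_v(x)=(\tau/i)^{-k}e^{-\pi i|v|^2/\tau-\pi it\tau},\qquad |g_v(x)|=\frac By\,w^{-k/2}e^{-\pi|v|^2/(yw)}.\]
Call $v$ \textit{short} if $|v|^2\leq(k-2)y/(4\pi)$, and \textit{long} otherwise. Then $r(t)=I-E_1+E_2+E_3$, where
\begin{align*}
I&=\sum_{v\text{ short}}\int_\RR g_v\,dx, & E_1&=\sum_{v\text{ short}}\int_{|x|>y}g_v\,dx,\\
E_2&=\sum_{v\text{ long}}\int_{|x|\leq y}g_v\,dx, & E_3&=\int_{y<|x|\leq1/2}\vartheta(\tau)e^{-\pi it\tau}\,dx.
\end{align*}

\textit{The main term.} Expanding $e^{-\pi i|v|^2/\tau}$ and inverting the Laplace transform term by term gives
\[\int_\RR g_v\,dx=2\pi\sum_{m\geq0}\frac{(-\pi|v|^2)^m(\pi t)^{k+m-1}}{m!\,(k+m-1)!}.\]
For $v\neq0$, this is a positive multiple of the Bessel function $J_{k-1}(2\pi|v|\sqrt t)$. If $v$ is short, then $4\pi^2|v|^2t\leq k(k-2)<(k-1)^2$. The function $J_{k-1}$ is positive on $(0,k-1]$ \cite[\S15.3]{Wat44}, so every term of $I$ is positive. Keeping only $v=0$ and using $k!\leq k^{k+1/2}e^{1-k}$, we find
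\[I\geq2\pi y^{1-k}\frac{k^k}{k!}\geq\frac{2B}{\sqrt k}.\]

\textit{The terms $E_1$ and $E_2$.} Put $\Theta_0=\Theta(\frac1{2y})$. As $\frac1{2y}\geq\frac{5\pi}4$, Lemma \ref{lem:theta} gives $\Theta_0\leq0.997^{-2k-1}$. Each short vector contributes at least $e^{-k/8}$ to $\Theta_0$, so there are at most $e^{k/8}\Theta_0$ of them. Also
\[\int_{|x|>y}w^{-k/2}\,dx\leq2^{1-k/2}\int_{|x|>y}w^{-1}\,dx=\pi y\,2^{-k/2}.\]
Hence $|E_1|\leq\pi B\,2^{-k/2}e^{k/8}\Theta_0\leq3.2\cdot0.81^kB$.

For $|x|\leq y$ we have $1\leq w\leq2$, and so
\[w^{-k/2}\sum_{v\text{ long}}e^{-\pi|v|^2/(yw)}\leq w^{-k/2}e^{-\frac{k-2}4\left(\frac1w-\frac12\right)}\Theta_0.\]
The right side is decreasing in $w$. Hence $|E_2|\leq2Be^{-(k-2)/8}\Theta_0\leq2.6\cdot0.89^kB$.

\textit{The term $E_3$.} Let $y<|x|\leq\frac12$. Move $\tau$ into the standard fundamental domain by a matrix in $SL_2(\ZZ)$ with bottom row $(c,c')$, where $c\geq0$. The imaginary part of the new point is $b=y/|c\tau+c'|^2\geq\sqrt3/2$. Since $y<\sqrt3/2$, we have $c\geq1$. Moreover $|c\tau+c'|^2\geq2y^2$: for $c=1$ this holds because $|x+c'|>y$, and for $c\geq2$ it is clear. So $by\leq\frac12$. By modularity,
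\[|\vartheta(\tau)e^{-\pi it\tau}|\leq\frac By\,(by)^{k/2}\Theta(b).\]
We bound $(by)^{k/2-2}\Theta(b)$ using Lemma \ref{lem:theta}. If $b\geq\frac32$, it is at most
\[2^{2-k/2}\cdot0.905^{-2k-1}\leq5\cdot0.87^k.\]
If $b\leq\frac32$, then $by\leq0.192$, and it is at most
\[0.192^{k/2-2}\cdot0.743^{-2k-1}\leq37\cdot0.8^k.\]
We integrate the remaining factor $(by)^2$ by summing over all possible bottom rows:
\[\int_{y<|x|\leq1/2}(by)^2\,dx\leq\sum_{c\geq1}\sum_{c'\in\ZZ}\int_{-1/2}^{1/2}\frac{y^4\,dx}{|c\tau+c'|^4}=\frac{\pi y}2\sum_{c\geq1}c^{-3}<2y.\]
Hence $|E_3|\leq74\cdot0.87^kB$.

Altogether,
\[r(t)\geq B\left(\frac2{\sqrt k}-80\cdot0.89^k\right).\]
The function $\sqrt k\cdot0.89^k$ is decreasing for $k\geq52$, and at $k=52$ it is less than $0.017<\frac1{40}$. So $r(t)>0$.
\end{proof}

\section{The embedding theorem}\label{sec:proof}

Two steps remain: the case $n\equiv2\bmod4$, and the passage to manifolds that are only homologically highly connected.

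\begin{theorem}\label{thm:two}
If $n\equiv2\bmod4$ and $n\geq6$, then every highly connected $2n$-manifold $M$ embeds in $\RR^{3n+1}$.
\end{theorem}
\begin{proof}
Write $n=2j$. The only Pontryagin class of $M$ is $p_j$, so $\bar p(M)=-p_j$ and $\sign(M)=s_jp_j$. The class $w_n$ vanishes on every bundle over $S^n$, since $n\neq1,2,4,8$. So the intersection form is even, and the characteristic elements are the classes $2v$. By Proposition \ref{prop:boechat}, the number $t=p_j/12$ is an even integer, and it is enough to find $v\in H^n(M;\ZZ)$ with $v^2=t$.

If $H^n(M;\ZZ)=0$ then $t=0$, and the indefinite case is Lemma \ref{lem:indefinite}. After reversing the orientation if necessary, we may assume that the form is positive definite of rank $d=s_jp_j>0$. Hirzebruch's formula for $s_j$ in terms of Bernoulli numbers can be written as
\[s_j=\left(\frac2\pi\right)^{n}\left(1-2^{-n}+3^{-n}-\cdots\right),\]
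so $\frac12(2/\pi)^n<s_j<(2/\pi)^n$. In particular
\[t=\frac d{12s_j}>\frac{(\pi/2)^6}{12}\,d>\frac54d.\]

To apply Theorem \ref{thmC} we also need $d\geq104$. For $n=6$ we have $945d=62p_3$. So $d$ is divisible by $31$ as well as by $8$, and $d\geq248$. Suppose that $n\geq10$. The group $\pi_nBO$ is finite and $\pi_nBU$ is torsion free, so the complexified stable tangent bundle of $M$ is pulled back from $S^{2n}$. Then $(n-1)!$ divides $p_j$, and $d>\frac12(2/\pi)^n(n-1)!>1000$. In both cases Theorem \ref{thmC} provides $v$.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $n\geq3$. If every highly connected $2n$-manifold embeds in $\RR^{3n+1}$, then so does every closed homologically $(n-1)$-connected $2n$-manifold $M$.
\end{lemma}
\begin{proof}
We use Kervaire's construction \cite{Ker69}. As $H_1(M)=H_2(M)=0$, the manifold $M$ is spin. Attach $2$-handles to $M\times[0,1]$, compatibly with the spin structure, to kill the fundamental group. The second homology of the new boundary is free on these handles, and we kill it by attaching $3$-handles along a basis. The result is a simply connected cobordism $W$ from $M$ to a simply connected manifold $M^+$, with $H_*(W,M)=0$. By duality, $M^+\to W$ is a homotopy equivalence and $M^+$ is highly connected.

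Embed $M^+$ in $S^{3n+1}$ with exterior $X$, and extend its normal bundle to a bundle $\nu$ over $W$. Let $Z$ be obtained by gluing the disc bundle $D(\nu)$ to $S^{3n+1}\times[0,1]$ along the tubular neighborhood $D(\nu|_{M^+})\times1$. Then $Z$ deformation retracts onto $S^{3n+1}\times0$, and its other boundary component is
\[Y=X\cup S(\nu)\cup D(\nu|_M).\]
The rank of $\nu$ is at least $3$. So $X$ and $S(\nu)$ are simply connected, and $S(\nu|_M)\to D(\nu|_M)$ is an isomorphism on fundamental groups. By van Kampen's theorem $Y$ is simply connected, so $Z$ is an h-cobordism. Hence $Y\cong S^{3n+1}$, and $Y$ contains $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every closed surface embeds in $\RR^4$. Every closed orientable $4$-manifold embeds in $\RR^7$ by \cite{BH70,Don87}. For $n\geq3$ not divisible by $4$, combine Theorems \ref{thm:odd} and \ref{thm:two} with Lemma \ref{lem:plus}. For $n$ divisible by $4$, Theorem \ref{thmB} gives a manifold that does not embed.
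\end{proof}

\begin{remark}\label{rem:exact}
Let $n\geq4$ be even, and let $M$ be highly connected with $\bar p(M)\neq0$. For an embedding in $\RR^{3n}$, the class $\bar p(M)$ would be the square of the normal Euler class, which is zero. So the smooth embedding dimension of $M$ is $3n+1$ if $M$ embeds in $\RR^{3n+1}$, and $3n+2$ otherwise. In particular it is exactly $3n+1$ whenever $n\equiv2\bmod4$ and $\sign(M)\neq0$.
\end{remark}

\begin{thebibliography}{HHR16}

\bibitem[BH70]{BH70} J. Bo\'echat and A. Haefliger, \textit{Plongements diff\'erentiables des vari\'et\'es orient\'ees de dimension $4$ dans $\RR^7$}, in: Essays on Topology and Related Topics, Springer, 1970, 156--166.

\bibitem[Bo\'e71]{Boe71} J. Bo\'echat, \textit{Plongements de vari\'et\'es diff\'erentiables orient\'ees de dimension $4k$ dans $\RR^{6k+1}$}, Comment. Math. Helv. 46 (1971), 141--161.

\bibitem[Bro69]{Bro69} W. Browder, \textit{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. 90 (1969), 157--186.

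\bibitem[Bro72]{Bro72} E. H. Brown, Jr., \textit{Generalizations of the Kervaire invariant}, Ann. of Math. 95 (1972), 368--383.

\bibitem[Cra80]{Cra80} M. C. Crabb, \textit{$\ZZ/2$-Homotopy Theory}, London Math. Soc. Lecture Note Ser. 44, Cambridge University Press, 1980.

\bibitem[DeS65]{DeS65} R. De Sapio, \textit{Embedding $\pi$-manifolds}, Ann. of Math. 82 (1965), 213--224.

\bibitem[DGS77]{DGS77} P. Delsarte, J.-M. Goethals and J. J. Seidel, \textit{Spherical codes and designs}, Geom. Dedicata 6 (1977), 363--388.

\bibitem[Don87]{Don87} S. K. Donaldson, \textit{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem[Ecc81]{Ecc81} P. J. Eccles, \textit{Codimension one immersions and the Kervaire invariant one problem}, Math. Proc. Cambridge Philos. Soc. 90 (1981), 483--493.

\bibitem[EK62]{EK62} J. Eells and N. H. Kuiper, \textit{Manifolds which are like projective planes}, Publ. Math. IH\'ES 14 (1962), 5--46.

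\bibitem[Hae61]{Hae61} A. Haefliger, \textit{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. 36 (1961), 47--82.

\bibitem[Hae62]{Hae62} A. Haefliger, \textit{Knotted $(4k-1)$-spheres in $6k$-space}, Ann. of Math. 75 (1962), 452--466.

\bibitem[Hae66]{Hae66} A. Haefliger, \textit{Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$}, Ann. of Math. 83 (1966), 402--436.

\bibitem[HHR16]{HHR16} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \textit{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016), 1--262.

\bibitem[Jam76]{Jam76} I. M. James, \textit{The Topology of Stiefel Manifolds}, London Math. Soc. Lecture Note Ser. 24, Cambridge University Press, 1976.

\bibitem[Ker69]{Ker69} M. A. Kervaire, \textit{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969), 67--72.

\bibitem[KM63]{KM63} M. A. Kervaire and J. W. Milnor, \textit{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

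\bibitem[Lev65]{Lev65} J. Levine, \textit{A classification of differentiable knots}, Ann. of Math. 82 (1965), 15--50.

\bibitem[Lin81]{Lin81} W.-H. Lin, \textit{The algebraic Kahn--Priddy theorem}, Pacific J. Math. 96 (1981), 435--455.

\bibitem[Lin08]{Lin08} W.-H. Lin, \textit{$\Ext_A^{4,*}(\ZZ/2,\ZZ/2)$ and $\Ext_A^{5,*}(\ZZ/2,\ZZ/2)$}, Topology Appl. 155 (2008), 459--496.

\bibitem[Min65]{Min65} J. Minkus, \textit{On embeddings of highly connected manifolds}, Trans. Amer. Math. Soc. 115 (1965), 525--540.

\bibitem[RS23]{RS23} O. Regev and N. Stephens-Davidowitz, \textit{A simple proof of a reverse Minkowski theorem for integral lattices}, preprint, 2023.

\bibitem[Seg74]{Seg74} G. Segal, \textit{Operations in stable homotopy theory}, in: New Developments in Topology, London Math. Soc. Lecture Note Ser. 11, Cambridge University Press, 1974, 105--110.

\bibitem[Sko08]{Sko08} A. Skopenkov, \textit{Embedding and knotting of manifolds in Euclidean spaces}, in: Surveys in Contemporary Mathematics, London Math. Soc. Lecture Note Ser. 347, Cambridge University Press, 2008, 248--342. Numbering as in arXiv:math/0604045.

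\bibitem[Tak04]{Tak04} M. Takase, \textit{A geometric formula for Haefliger knots}, Topology 43 (2004), 1425--1447.

\bibitem[Wal62]{Wal62} C. T. C. Wall, \textit{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962), 163--189.

\bibitem[Wat44]{Wat44} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
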